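# Collective Progress by Convexity: A Short Derivation of Exit Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cetemen, Urgun, and Yariv (2021) characterize equilibrium and efficient search by a team on a Brownian path. Scopes are constant within alliances, exits follow drawdown boundaries, and exit waves arrive in a deterministic order. This paper derives that characterization from a change of clock, one application of Itô's formula, and one elementary inequality. The planner's problem splits into single-agent problems, and her alliances are the vertices of a planar convex hull. Consequently, the greedy procedure known for proportional costs is optimal for all costs. A few of the original assertions fail without qualification. For these I give counterexamples and prove corrected statements.

## 1 Introduction

Research partnerships often unravel in stages. A partner with high costs gives up after a modest setback, and her departure may take others with her. Cetemen, Urgun, and Yariv (2021), henceforth CUY, capture this in a model where a team controls the volatility of a Brownian path and each member leaves with the best value seen so far.

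Their main result is a characterization in five propositions. Two describe equilibrium scopes and exits. Two describe the social planner's scopes and exits. The last finds the planner's sequence of alliances when costs are proportional. The proofs use Green functions, Hamilton–Jacobi–Bellman equations, smooth pasting, differential equations for the boundaries, and induction on team size. The fifth proposition takes eight further lemmas.

This paper obtains the characterization without those tools. It rests on three observations.

First, when time is measured by accumulated variance, scopes no longer affect the path. They affect only the price of observing it, so choosing them is a static problem. At a constant price, a classical identity settles when to stop.

Second, the planner's costs can be bounded below by a convex function of the number of active agents. Sorting the exit times then bounds welfare by a sum of single-agent values, even for policies whose exit order depends on the path.

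Third, the alliances at the corners of that convex function are nested. The planner can therefore pass through all of them and attain the bound. This one argument gives the drawdown boundaries, the deterministic order, and the greedy procedure. It does not need proportional costs, so it also solves the general sequencing problem that CUY leave open.

Propositions 1–5 below correspond to CUY's Propositions 1–5. I qualify their statements in four places, and Section 6 shows that the unqualified statement is false in each.

1. Scopes may vary within an alliance if the static problem has several solutions.
2. The equilibrium boundaries require a condition on externalities, which CUY treat as automatic. I identify exactly when their profile is an equilibrium.
3. Uniqueness by weak dominance holds against rivals with drawdown boundaries. With arbitrary continuous boundaries, coordination failures must be excluded directly.
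4. The greedy procedure can encounter ties.

## 2 Literature Review

Brownian paths as a model of correlated discoveries go back to Callander (2011). Urgun and Yariv (2020) study one forward-looking searcher who controls the scope. Drawdown rules also appear in Wong (2025) and in Howes, Urgun, and Whitmeyer (2026).

The model, the formulas for scopes and drawdown sizes, and the greedy procedure are due to CUY. So are the intuitions that agents minimize cost per unit of speed and that a departing group resembles a single searcher. Here those intuitions become the proof. I refer throughout to the July 2021 text, and I do not revisit its comparisons and extensions. A later revision is phrased in terms of speeds and has a regularity assumption. My counterexamples make no claim about that revision or the 2023 journal article.

Stopping a Brownian maximum at a constant cost was solved by Dubins and Schwarz (1988). Lemma 1 is essentially their result, and I reprove it. Peskir (1998) and Obłój (2004) develop the free-boundary theory for more general problems, which is not needed here.

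The comparison of two optimal sets with their union and intersection follows Topkis (1978). Nested solutions of parametric problems are familiar for submodular functions, see Fujishige (1980). The set function here is not submodular, so Lemma 2 needs its own inequality. The existence argument for static equilibria uses a potential in the sense of Monderer and Shapley (1996). To my knowledge, the splitting of the planner's problem and the nesting lemma are new.

## 3 A Model of Collective Search

There are $N$ agents. Those still searching form the active alliance $A$. Each member chooses a scope $\sigma_i\in[\underline\sigma,\overline\sigma]$, where $0<\underline\sigma\le\overline\sigma$, at flow cost $c_i(\sigma_i)$. Each $c_i$ is positive, increasing, and twice continuously differentiable, with $c_i''>0$. The observed value follows

$$dX_t=S_t\,dW_t,\qquad S=\sum_{i\in A}\sigma_i,$$

where $W$ is a Brownian motion and the equation is read in the weak sense. Let $M_t=M_0\vee\max_{r\le t}X_r$, and call $D=M-X$ the *drawdown*. Play begins with the full team and $X_0=M_0=0$.

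### 3.1 Payoffs, Strategies, and Equilibrium

Exit is irreversible. An agent who leaves at time $\tau$ receives $M_\tau-\int_0^\tau c_i(\sigma_{i,t})\,dt$. Her *gain* from a state $(M,D,A)$ is her expected continuation payoff minus $M$, so leaving at once has gain zero.

A Markov strategy specifies, for each $A\ni i$, a Borel scope function of $(M,X)$ and a continuous boundary $g_i^A(M)\le M$. Write $\delta_i^A(M)=M-g_i^A(M)$. The agent leaves $A$ once $D\ge\delta_i^A(M)$. A *drawdown boundary* has constant $\delta_i^A$, called its *size*.

As in CUY's description of waves, exits at a given instant occur in rounds. Members whose rules are triggered leave, the others apply their rules for the new alliance, and so on. An *equilibrium* is a Markov profile in which, from every state, each agent's strategy is optimal among all adapted strategies.

### 3.2 The Variance Clock

A continuous local martingale with unbounded quadratic variation becomes a standard Brownian motion, in the time-changed filtration, when indexed by that variation. This is the Dambis–Dubins–Schwarz theorem (Revuz and Yor, 1999, Theorem V.1.6). Set $S=1$ after everyone has left, and use the clock $q=\int_0^tS_r^2\,dr$. Since $S$ is bounded above and away from zero, the change of clock can be undone.

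**From now on, all times are measured on this clock.** Then $X$ is a standard Brownian motion whatever the scopes, and agent $i$ receives

$$M_\tau-\int_0^\tau\frac{c_i(\sigma_{i,q})}{S_q^2}\,dq. \tag{1}$$

Call $c_i(\sigma_i)/S^2$ her *price*. All prices lie in a fixed interval $[\underline k,\overline k]$ with $\underline k>0$.

Only exit times with finite mean matter. Indeed, (1) is at most $\sup_q(M_q-\underline kq/2)-\underline k\tau/2$. The supremum is integrable, because the maximum of a Brownian motion with negative drift has an exponential tail. So $\mathbb E\tau=\infty$ yields payoff $-\infty$.

Let $T_e=\inf\{q:D_q\ge e\}$. This time has finite mean, since $X$ falls by $e$ over each unit interval with a fixed positive probability, independently across intervals.

**Lemma 1 (Search at a Constant Price).** *Let $k>0$, $d=1/(2k)$, and $f(x)=k\,[(d-x)^+]^2$. From any starting state, and for stopping times $\tau$ with finite mean, let $G(\tau)=\mathbb E[M_\tau-M_0-k\tau]$.*

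*(a) $G(\tau)\le f(D_0)$, with equality if and only if $\tau=T_d$ almost surely.*

*(b) If $D_0<e\le d$, then $G(T_e)=f(D_0)-f(e)>0$.*

The lemma also applies conditionally from any stopping time onward. Note that $f(0)=1/(4k)$. Hence at $D=0$ any agent can secure a gain of at least $v_0=1/(4\overline k)>0$, whatever her rivals do.

## 4 Equilibrium Team Search

### 4.1 Equilibrium Characterization

In the *scope game* of alliance $A$, members choose scopes once and each minimizes her own price. This game has a pure equilibrium. Any minimizer of $S^{-2}\prod_{j\in A}c_j(\sigma_j)$ is one, because that expression is proportional to $i$'s price when the other scopes are fixed.

**Proposition 1 (Equilibrium Scopes).** *In every equilibrium and from every state, almost surely at almost every instant, the active alliance plays an equilibrium of its scope game. Interior scopes therefore satisfy*

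$$\frac{2c_i(\sigma_i)}{c_i'(\sigma_i)}=\sum_{j\in A}\sigma_j.$$

*Scopes within $A$ are constant, up to null sets of times, if the scope game has a unique equilibrium. They are also constant if it has finitely many and the scope functions are continuous.*

The reason is visible in (1). An agent who changes her scope changes neither the path nor anyone's exit time.

Now fix an equilibrium $(\sigma_i^A)_{i\in A}$ of each scope game, with total $S^A$. Define

$$k_i^A=\frac{c_i(\sigma_i^A)}{(S^A)^2},\qquad d_i^A=\frac1{2k_i^A}=\frac{(S^A)^2}{2c_i(\sigma_i^A)}.$$

CUY take larger alliances to be better for their members. In this notation, that property reads

$$d_i^B\le d_i^A\quad\text{whenever } i\in B\subseteq A. \tag{E}$$

It is immediate when scope is fixed. It also holds for the class of costs that CUY emphasize.

**Corollary 1 (Log-convex Costs).** *If costs are strictly log-convex, each scope game has a unique equilibrium. As an alliance shrinks, total scope falls and individual scopes weakly rise, so (E) holds. If costs are log-convex, some selection of scope equilibria satisfies (E).*

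CUY invoke weak dominance to exclude agents quitting early because others do. Say that a profile has a *coordination failure* if $\delta_j^A(M)\le\delta_i^A(M)<d_i^A$ for some $A$, some $M$, and distinct $i,j\in A$. That is, agent $i$ gives up short of $d_i^A$ at a point where another member also leaves.

**Proposition 2 (Equilibrium Boundaries).** *Fix the scopes above and suppose (E) holds.*

*(a) These scopes and the boundaries $g_i^A(M)=M-d_i^A$ form an equilibrium. A member with the smallest $d_i^A$ is first to leave $A$.*

*(b) Against rivals who use drawdown boundaries, agent $i$'s rule in (a) weakly dominates each of her other continuous boundary rules. With dominance tested in this way, (a) is the unique equilibrium in undominated boundaries.*

*(c) Every equilibrium with these scopes, arbitrary continuous boundaries, and no coordination failure has the same exit times as (a).*

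Dominance here means doing at least as well from every state against every rival profile considered, and strictly better in some case.

The two halves of Lemma 1 explain the result. Beyond $d_i^A$, search is unprofitable at the current price, and prices can only rise. Short of $d_i^A$, it pays to wait for the next exit, even for an agent who will leave at that moment.

### 4.2 Equilibrium Exit Waves

The waves have a closed form.

**Corollary 2 (Exit Waves).** *In the equilibrium of Proposition 2, agent $i$ leaves at $T_{x_i}$, where*

$$x_i=\max_{B\ni i}\ \min_{j\in B}d_j^B. \tag{2}$$

A wave consists of agents with the same $x_i$. Its composition and its place in the order are deterministic, and only its date is random.

## 5 The Social Planner's Problem

### 5.1 The Social Objective

The planner chooses adapted scopes and exit times to maximize the sum of expected payoffs. Her policy need not be Markov. The lowest total price at which $A$ can search is

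$$\kappa(A)=\min_{\sigma\in[\underline\sigma,\overline\sigma]^A}\frac{\sum_{i\in A}c_i(\sigma_i)}{\left(\sum_{i\in A}\sigma_i\right)^2},\qquad \kappa(\emptyset)=0.$$

Condition (E) plays no role in this section.

### 5.2 Optimal Team Search

**Proposition 3 (Optimal Scopes).** *Given the exit times, scopes are optimal if and only if they attain $\kappa(A)$ for the active alliance $A$, almost surely at almost every instant. In particular, constant scopes that depend only on the alliance are optimal. Interior scopes satisfy*

$$\frac{2\sum_{j\in A}c_j(\sigma_j)}{c_i'(\sigma_i)}=\sum_{j\in A}\sigma_j.$$

*Constancy is necessary when the minimizer is unique, as it is for log-convex costs.*

To find the exits, plot the points $(|A|,\kappa(A))$ for all alliances, including $\emptyset$. Let $h:[0,N]\to\mathbb R$ be the lower boundary of their convex hull. It is convex and piecewise linear. It is strictly increasing, since $h(0)=0$ and $\kappa(A)>0$ for $A\ne\emptyset$.

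List its vertices from right to left, and let $A_1,\dots,A_{L+1}$ be alliances attaining them. Thus $A_1$ is the full team and $A_{L+1}=\emptyset$. Put

$$d_\ell=\frac{|A_\ell|-|A_{\ell+1}|}{2\,\bigl(\kappa(A_\ell)-\kappa(A_{\ell+1})\bigr)},\qquad \ell=1,\dots,L. \tag{3}$$

The $\ell$th edge has slope $1/(2d_\ell)$, so $0<d_1<\dots<d_L$. Set $d_0=0$ and $d_{L+1}=\infty$.

**Lemma 2 (Nested Alliances).** *Each vertex is attained by exactly one alliance, and $A_1\supsetneq A_2\supsetneq\dots\supsetneq A_{L+1}$.*

**Proposition 4 (Optimal Exits).** *An optimal policy exists. In every optimal policy, the agents in $A_\ell\setminus A_{\ell+1}$ leave at $T_{d_\ell}$. The sequence of alliances is therefore deterministic, and $A_\ell$ uses the boundary $M-d_\ell$. Welfare equals $\frac12\sum_{\ell=1}^L|A_\ell\setminus A_{\ell+1}|\,d_\ell$.*

*The same holds for a planner confined to a prescribed decreasing sequence of alliances, with the hull formed from that sequence and $\emptyset$.*

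Formula (3) is CUY's drawdown formula. In a prescribed sequence, alliances that are not vertices are passed through in zero time.

For intuition, imagine $N$ seats, where seat $n$ is occupied while at least $n$ agents search. Charge seat $n$ the price $h(n)-h(n-1)$. These charges never add up to more than the true price, and each seat collects the running maximum when it is vacated. The planner can thus do no better than $N$ separate searchers facing these prices. Lemma 2 lets her do exactly as well.

### 5.3 The Greedy Procedure and Well-ordered Costs

For $C\subsetneq B$, write $d_{B\to C}=|B\setminus C|\,/\,[2(\kappa(B)-\kappa(C))]$. Costs are *well ordered* if $c_i=c/\beta_i$ with $1=\beta_1<\dots<\beta_N$.

**Proposition 5 (Greedy Sequencing).** *For any costs, the optimal alliances can be found backward from $A_{L+1}=\emptyset$. The alliance $A_\ell$ is the unique largest maximizer of $d_{B\to A_{\ell+1}}$ over $B\supsetneq A_{\ell+1}$. With well-ordered costs, every optimal alliance has the form $\{j,\dots,N\}$, so only such sets need to be compared.*

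Maximizing a drawdown size means minimizing a slope, so the procedure traces the hull from the origin. The last sentence of the proposition is CUY's procedure. It also shows that the planner never releases a low-cost agent before a high-cost one.

## 6 Conclusions and Discussion

On the variance clock, both equilibrium and efficient search reduce to static choices and Lemma 1. The examples below explain the four qualifications listed in the introduction. Each satisfies CUY's standing assumptions. None is needed for the proofs.

### 6.1 Ties

Let $N=1$, $\underline\sigma<\overline\sigma$, and $c(s)=s^2$. The price is $1$ at every scope. Any scope function, continuous or not, is then optimal together with drawdown size $1/2$. So constancy in Propositions 1 and 3 cannot be unconditional.

Next let $N=2$, with scopes fixed at $1$ and flow costs $7$ and $1$. Then $d_{\{1,2\}\to\emptyset}=d_{\{2\}\to\emptyset}=1/2$. So the maximizer in Proposition 5 need not be unique, even with well-ordered costs.

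### 6.2 When Smaller Alliances Are More Attractive

Let scopes lie in $[1,5]$, with $c_1(s)=c_2(s)=e^{2(s-1)}$ and $c_3(s)=(s^2+4)/40$. Every scope game has a unique equilibrium. Agents 1 and 2 always choose $1$. Agent 3 chooses $5$ alone, and $4/z$ when the others supply $z\in\{1,2\}$. Total scope is thus $4$ in the full team and $5$ in $\{1,3\}$.

In the full team, the sizes $d_i^A$ are $8$, $8$, and $40$. In $\{1,3\}$ they are $12.5$ and $25$. Agents 1 and 2 are supposed to leave at drawdown $8$. By Lemma 1(b), agent 1 gains by letting agent 2 go and staying until $12.5$. So the profile in Proposition 2(a) is not an equilibrium.

A small change to the proof covers every case in which it is one. Given $i\in A$ and a drawdown $x$, let $B$ be the alliance left after all rounds of exits when $i$ stays and the others follow the profile. *The profile is an equilibrium if and only if, for all such $i$, $A$, and $x$,*

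$$x\ge d_i^A\ \Longrightarrow\ x\ge d_i^B. \tag{E$'$}$$

If (E′) fails, agent $i$ is told to leave but gains by staying until the next exit from $B$, by Lemma 1(b).

Conversely, the proof of Proposition 2(a) uses (E) only to show that staying past the prescribed exit time does not pay. Cut the time after it into stages at the rivals' exits. By (E′), the first stage begins in an alliance $B$ with $D\ge d_i^B$. If that stage ends, it ends at a larger drawdown, so (E′) gives the same property for the next stage, and so on. By Lemma 1(a), no stage has positive expected gain, however it is truncated.

### 6.3 Dominance against Arbitrary Boundaries

Take two agents with scopes fixed at $1$ and flow costs $2$. Together, each has price $1/2$ and $d_i^A=1$. Alone, each has price $2$, drawdown size $1/4$, and a gain of at most $1/8$.

Let $R$ be the rule with size $3/4$ together and $1/4$ alone. Against $R$, it yields the same exit time as the best response in Proposition 2(b). So $(R,R)$ is an equilibrium.

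Yet $R$ is undominated if the rival may use any continuous boundary. A rule that differs when alone, or that leaves the pair earlier at some $M$, is strictly worse against $R$ from some state, by Lemma 1. Consider instead a rule that tolerates $3/4+\eta$ at some $M$, with $\eta>0$. Start at that $M$ with $D=3/4$, where $R$ gains zero. Let the rival's $\delta$ exceed $3/4+\eta$ at $M$ and fall to zero at $M+1/8$.

The drawdown returns to zero before reaching $3/4+\eta$ with probability $\eta/(3/4+\eta)$. The mean time until one of these happens is $3\eta/4$. After a return, the agent gains at most $1/8$ before the rival leaves and at most $1/8$ afterward. Her gain is therefore at most

$$\frac{\eta}{3/4+\eta}\cdot\frac14-\frac12\cdot\frac{3\eta}4\ \le\ \frac\eta3-\frac{3\eta}8\ <\ 0.$$

Thus dominance against all continuous boundaries does not remove this coordination failure. Proposition 2(c) shows that, under (E), such failures are the only obstacle to a unique outcome.

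## A Appendix

### A.1 Proofs for Equilibrium Team Search

**Proof of Lemma 1.** The function $f$ has a Lipschitz derivative, so Itô's formula applies with $f''(x)=2k\mathbf 1_{\{x<d\}}$ (Revuz and Yor, 1999, VI.1.5–1.6). It gives

$$d\bigl(M+f(D)\bigr)=\bigl(1+f'(D)\bigr)\,dM-f'(D)\,dX+k\mathbf 1_{\{D<d\}}\,dq.$$

The first term vanishes, because $M$ grows only when $D=0$ and $f'(0)=-1$. The integral of the second up to $\tau$ has mean zero, because $|f'(D)|\le1$ and $\mathbb E\tau<\infty$. Hence

$$G(\tau)=f(D_0)-\mathbb Ef(D_\tau)-k\,\mathbb E\int_0^\tau\mathbf 1_{\{D_q\ge d\}}\,dq.$$

This proves (b), the inequality in (a), and equality at $T_d$.

Conversely, equality forces $D_\tau\ge d$, so $\tau\ge T_d$. It also forces the integral to vanish. A Brownian path falls below its current value immediately, so $D$ spends positive time above $d$ in every interval beginning at $T_d$. Therefore $\tau=T_d$. ∎

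**Proof of Proposition 1.** Let agent $i$ keep her boundaries and, at every state, switch to the smallest scope that minimizes her price given the others' scopes. This is a Borel rule. On the variance clock, the path and all exit times are unchanged. By (1), the switch is strictly profitable unless she already minimizes her price almost surely at almost every instant. This proves the first assertion. The displayed equation is the first-order condition, and the case of a unique scope equilibrium follows.

Suppose the scope functions are continuous and the scope game has finitely many equilibria. Since $v_0>0$, nobody leaves at $D=0$. So the search region $\{(M,D):0\le D<\min_i\delta_i^A(M)\}$ is connected. Starting play at any of its points shows, by continuity, that the scopes there form a scope equilibrium. A continuous map from a connected set to a finite set is constant. ∎

**Proof of Corollary 1.** Suppose costs are strictly log-convex. Let $r_i(S)$ be the unique minimizer of $\log c_i(s)-2s/S$ on $[\underline\sigma,\overline\sigma]$. It is positive and nonincreasing in $S$.

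Agent $i$'s log price is convex in her scope, with derivative $c_i'/c_i-2/S$. So a profile with total $S$ is a scope equilibrium exactly when $\sigma_i=r_i(S)$ for every member. Thus $S^A$ is the only zero of the strictly increasing function $S-\sum_{i\in A}r_i(S)$. Removing a member lowers this zero and so weakly raises each remaining scope. Each $d_i^A$ therefore falls.

For log-convex costs, apply this to $c_i(s)e^{\varepsilon s^2}$ and let $\varepsilon\downarrow0$ along a sequence on which all scopes converge. The equilibrium inequalities and (E) pass to the limit. ∎

**Proof of Proposition 2 and Corollary 2.** Given her rivals' scopes, agent $i$'s lowest price in $A$ is $k_i^A$, attained at $\sigma_i^A$. Only her exit time remains to be chosen.

**Claim A.1.** *If $D\ge d_i^A$, staying for a positive time has negative gain, whatever the rivals' boundaries.*

By (E), all her future prices are at least $k_i^A$. Apply Lemma 1(a) with $k=k_i^A$, for which $f(D)=0$.

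**Claim A.2.** *Suppose the rivals use drawdown boundaries of any sizes, and let $T$ be agent $i$'s exit time under the sizes $d_i^A$. At any time before $T$, waiting until $T$ has positive gain.*

Cut the remaining time into at most $N$ stages at the rivals' exits. In each stage the alliance $B$ is fixed. The drawdown starts below the smallest size $e$ used in $B$ and runs until it reaches $e$. Since $e\le d_i^B$, Lemma 1(b) gives each stage a positive expected gain.

*Part (a).* Let the rivals use drawdown boundaries, and let $\tau$ be any exit time. Claim A.1, applied at $T$, shows that $\tau\wedge T$ is at least as good as $\tau$. Claim A.2, applied at $\tau$ on $\{\tau<T\}$, shows that $T$ is at least as good as $\tau\wedge T$. So the prescribed rule is a best response, from every state, to every profile of drawdown boundaries.

*Part (b).* It remains to show that a rule with $\delta_i^A(M)\ne d_i^A$ for some $A$ and $M$ is sometimes strictly worse. Give the rivals sizes above $d_i^A$, and start in $A$ at that $M$ with $D=\min\{\delta_i^A(M),d_i^A\}$. The rule either stays where Claim A.1 says to leave, or leaves where Claim A.2 says to stay.

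*Corollary 2.* The profile has two properties. No agent $j$ leaves an alliance $A$ while $D<d_j^A$. No alliance $A$ continues searching when $D\ge\min_{j\in A}d_j^A$.

Take any $B\ni i$. By the first property and (E), no member of $B$ can be the first of $B$ to leave while $D<\min_{j\in B}d_j^B$. So $i$ stays until $T_{x_i}$. If she stayed longer, the alliance $B$ continuing at that instant would have $\min_{j\in B}d_j^B>x_i$ by the second property, contradicting (2). The same argument works from any state, with $B$ ranging over subsets of the starting alliance.

*Part (c).* It suffices to verify the same two properties. The second follows from Claim A.1. For the first, fix $A$ and put $\delta(M)=\min_j\delta_j^A(M)$ and $\delta_*=\inf_M\delta(M)$. Call $M$ *bad for $i$* if $\delta_i^A(M)<d_i^A$, and suppose some $M$ is bad for someone.

By the second property, $\delta(M)\le\min_jd_j^A$ for every $M$, with equality when $M$ is bad for nobody. So $\delta(M)\to\delta_*$ along a sequence of maxima that are bad for one agent $i$. At each of them, the absence of coordination failures gives $\delta(M)=\delta_i^A(M)<\delta_j^A(M)$ for all $j\ne i$. In particular, $\delta_*<d_i^A$.

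Write $k=k_i^A$. From $D=0$ in $A$, no rival leaves before $T_{\delta_*}$. By Lemma 1(b), agent $i$ can therefore secure the gain

$$v=\max\{v_0,\ \delta_*-k\delta_*^2\}.$$

Take $M$ in the sequence and start at $D=\delta(M)$, where she is supposed to leave. Let her instead wait until $D$ reaches $0$ or $\delta(M)+\eta$. She secures $v$ in the first case and leaves in the second. For small $\eta>0$, no rival leaves meanwhile. The Brownian exit formulas for an interval and the equilibrium condition give

$$\frac{\eta}{\delta(M)+\eta}\,v-k\,\delta(M)\,\eta\le0.$$

Letting $\eta\downarrow0$ and then $\delta(M)\to\delta_*$ yields $v\le k\delta_*^2$. Since $v\ge v_0$, we have $\delta_*>0$. Since $v\ge\delta_*-k\delta_*^2$, we then have $\delta_*\ge1/(2k)=d_i^A$, a contradiction. ∎

### A.2 Proofs for the Social Planner's Solution

**Proof of Proposition 3.** By (1), scopes enter welfare only through the integral of the total price. They are optimal exactly when they minimize that price almost everywhere. The displayed equation is the first-order condition.

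If costs are log-convex, so is their sum $C(\sigma)$. On a segment along which $S$ varies, $\log C-2\log S$ is then strictly convex. On a segment along which $S$ is constant, $C/S^2$ is strictly convex. So there cannot be two minimizers. ∎

**Proof of Lemma 2.** Any alliance at vertex $\ell$ maximizes $|A|-2x\kappa(A)$ for every $x\in(d_{\ell-1},d_\ell)$. Both assertions therefore follow from this statement: *if $A$ is a maximizer at $x>0$ and $B$ is a maximizer at $y>x$, then $B\subseteq A$.*

Adding the two inequalities that compare $A$ with $B$ gives $\kappa(A)\ge\kappa(B)$. Suppose $r=|B\setminus A|>0$. Comparing $A$ with $A\cup B$, and $B$ with $A\cap B$, gives

$$\alpha:=\kappa(A\cup B)-\kappa(A)\ \ge\ \frac r{2x}\ >\ \frac r{2y}\ \ge\ \kappa(B)-\kappa(A\cap B)=:\gamma.$$

Take scopes attaining $\kappa(A)$ and $\kappa(B)$, with totals $a$ and $b$. Give nonmembers zero scope and zero cost. The coordinatewise maximum of the two profiles is feasible for $A\cup B$, with total $u$. Their minimum is feasible for $A\cap B$, with total $m$. Each agent's two scopes have at most been swapped. Hence $u+m=a+b$, and the combined cost is unchanged, so

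$$\kappa(A\cup B)\,u^2+\kappa(A\cap B)\,m^2\le\kappa(A)\,a^2+\kappa(B)\,b^2.$$

Equivalently,

$$\alpha u^2-\gamma m^2\le\kappa(B)(b^2-m^2)-\kappa(A)(u^2-a^2).$$

The left side is positive, since $\alpha>\max\{\gamma,0\}$, $u\ge m$, and $u>0$. The right side is at most zero, since $\kappa(A)\ge\kappa(B)\ge0$ and

$$u^2-a^2=(b-m)(u+a)\ge(b-m)(b+m)\ge0.$$

This is a contradiction. ∎

**Proof of Proposition 4.** Take any policy whose exit times have finite mean. Let $A(q)$ be the active alliance, and let $\tau_n$ be the first time fewer than $n$ agents are active. The times $\tau_N\le\dots\le\tau_1$ are the agents' exit times, sorted.

Put $p_n=h(n)-h(n-1)$, so that $p_n=1/(2d_\ell)$ when $|A_{\ell+1}|<n\le|A_\ell|$. The total price at time $q$ is at least

$$\kappa(A(q))\ \ge\ h(|A(q)|)=\sum_{n=1}^Np_n\mathbf 1_{\{q<\tau_n\}}.$$

Integrating and applying Lemma 1(a) to each $\tau_n$ gives

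$$\text{welfare}\ \le\ \sum_{n=1}^N\mathbb E\bigl[M_{\tau_n}-p_n\tau_n\bigr]\ \le\ \sum_{n=1}^N\frac1{4p_n}=\frac12\sum_{\ell=1}^L\bigl(|A_\ell|-|A_{\ell+1}|\bigr)d_\ell. \tag{4}$$

Now let $A_\ell$ search from $T_{d_{\ell-1}}$ to $T_{d_\ell}$, with scopes attaining $\kappa(A_\ell)=h(|A_\ell|)$. By Lemma 2, this policy is feasible. It makes both inequalities in (4) equalities, so it is optimal.

Any optimal policy must also give equality in both. By Lemma 1(a), the second equality forces $\tau_n=T_{1/(2p_n)}$ for every $n$. So the alliance active between $T_{d_{\ell-1}}$ and $T_{d_\ell}$ has $|A_\ell|$ members. The first equality forces that alliance to attain vertex $\ell$. By Lemma 2, it is $A_\ell$.

For a prescribed sequence, form $h$ from that sequence and repeat the argument. Its alliances are nested by assumption. ∎

### A.3 Proof for the Greedy Procedure

**Proof of Proposition 5.** Every point $(|B|,\kappa(B))$ lies on or above the line through the $\ell$th edge. For $B\supsetneq A_{\ell+1}$, this says

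$$\kappa(B)-\kappa(A_{\ell+1})\ge\frac{|B\setminus A_{\ell+1}|}{2d_\ell}.$$

Thus $0<d_{B\to A_{\ell+1}}\le d_\ell$, with equality exactly for points on that edge. By Lemma 2, $A_\ell$ contains $A_{\ell+1}$ and is the only alliance at the edge's right endpoint. So it is the unique largest maximizer.

For well-ordered costs, use CUY's exchange argument. If $j\in A$, $i\notin A$, and $i>j$, replacing $j$ by $i$ at the same scope strictly lowers the total price. Each $A_\ell$ minimizes $\kappa$ among alliances of its size, so it consists of the highest-numbered agents. ∎
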